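# The invariance principle under Hannan's condition, by reduction to the i.i.d. case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volný and Wang proved the invariance principle for square-integrable stationary random fields that are functions of i.i.d. variables and satisfy Hannan's condition. We give a short proof of their theorem. Tile the lattice by cubes and condition each variable on the innovations in its own cube. The cubes become exactly independent, Doob's inequality shows that the error is small, and Donsker's theorem for i.i.d. arrays finishes the proof. No limit theorem for dependent variables is used.

## 1. Introduction

### The theorem

Let $(\epsilon_j)_{j\in\mathbb Z^d}$ be i.i.d., realized as the coordinates of $\Omega=\mathbb R^{\mathbb Z^d}$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. The shifts $U_ig=g((\epsilon_{j+i})_j)$ are unitary on this space. For $A\subset\mathbb Z^d$, let $E_A$ be conditional expectation given $(\epsilon_j)_{j\in A}$. Put
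$$
E^q_\ell=E_{\{j:\,j_q\le \ell\}},\qquad P_k=\prod_{q=1}^d\big(E^q_{k_q}-E^q_{k_q-1}\big)\quad(k\in\mathbb Z^d).
$$

Operations and inequalities on vectors are coordinatewise. Let $\mathbb N=\{1,2,\dots\}$ and $\mathbf 1=(1,\dots,1)$. For $n\in\mathbb N^d$, let $[n]=\{i\in\mathbb N^d:i\le n\}$ and $|n|=n_1\cdots n_d$. By $n\to\infty$ we mean $\min_q n_q\to\infty$, with no restriction on the ratios of the coordinates. For any field $Z$, set
$$
W_n^Z(t)=|n|^{-1/2}\sum_{\mathbf 1\le i\le nt}Z_i,\qquad t\in[0,1]^d .
$$
Let $B$ be the standard Brownian sheet, and let $\Rightarrow$ denote weak convergence in the Skorokhod space $D([0,1]^d)$.

**Theorem** (Volný–Wang [10, Theorem 5.1]). *Let $f\in L^2(\Omega)$ be centered and let $X_i=U_if$. Assume Hannan's condition*
$$
\sum_{i\in\mathbb Z^d}\|P_0X_i\|<\infty. \tag{H}
$$
*Put $D_0=\sum_iP_0X_i$ and $\sigma=\|D_0\|$. Then $W_n^X\Rightarrow\sigma B$ as $n\to\infty$.*

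### Earlier work

The condition goes back to Hannan [6] for $d=1$. The i.i.d. case in dimension $d$ is due to Wichura [12].

The proofs of the full theorem known to me all approximate the partial sums by a stationary orthomartingale. They need three ingredients.

1. **A central limit theorem for stationary orthomartingales.** This is due to Wang and Woodroofe [11] and, more generally, to Volný [9].
2. **Tightness of such orthomartingales under a second moment.** In [10] this comes from a uniform integrability lemma, proved by truncation and an iterated Burkholder inequality.
3. **A uniform orthomartingale approximation.** In [10] this uses a maximal inequality and a coboundary decomposition, whose $2^d-1$ remainder terms are controlled by uniform integrability.

Cuny, Dedecker and Volný [4] follow the orthomartingale route for more general commuting filtrations. Giraudo [5] obtains the third ingredient from a general approximation criterion and quotes the other two.

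Klicnarová, Volný and Wang [7] prove the central limit theorem under (H) by $m$-dependent approximation. That route requires a central limit theorem for $m$-dependent fields. For the functional result it also requires their tightness under a second moment (see Tseng [8] for $d=2$).

### What is new

The contribution is the proof, which uses none of ingredients 1–3 and no theory of $m$-dependent fields. It makes a single approximation, estimate (5) below, which leads directly to i.i.d. arrays. There are no gaps between the blocks. Incomplete blocks need no moment estimate, because they amount to a vanishing time change in finitely many i.i.d. partial-sum processes.

Several ideas are borrowed. The Lemma in Section 2 is a nonstationary form of the maximal inequality in [10, Lemma 5.2], and is proved here in full. Commuting $P_k$ with a conditional expectation and then using dominated convergence appears in [7], for sliding windows. Decoupling blocks is an old device; Bonnerjee and Karmakar [3] recently used it on dyadic cubes for strong approximation, assuming $p>2$ moments and a rate of decay.

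## 2. Tools

Besides Doob's $L^p$ inequality, we use two classical results. The first is Donsker's theorem for i.i.d. arrays [12, 1]. To show that it hides no difficulty, the appendix derives it from the ordinary central limit theorem.

**Fact A.** *Let $(\xi_i)_{i\in\mathbb N^d}$ be i.i.d. and centered, with finite variance $s^2$. Then, as $n\to\infty$:*

*(a) $W_n^\xi\Rightarrow sB$.*

*(b) If deterministic maps $\tau_n:[0,1]^d\to[0,1]^d$ converge uniformly to the identity, then $\sup_t|W_n^\xi(\tau_n(t))-W_n^\xi(t)|\to0$ in probability.*

The second is the usual approximation theorem [2, Theorem 3.2]. It takes the following form because the Skorokhod distance is at most the uniform distance.

**Fact B.** *Suppose that $V_{L,n}\Rightarrow V_L$ as $n\to\infty$ for each $L$, that $V_L\Rightarrow V$ as $L\to\infty$, and that*
$$
\lim_{L\to\infty}\limsup_{n\to\infty}\Big\|\sup_t|W_n(t)-V_{L,n}(t)|\Big\|=0.
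$$
*Then $W_n\Rightarrow V$.*

### The projections

The operator $E_A$ integrates out the coordinates outside $A$. Hence
$$
E_AE_{A'}=E_{A\cap A'},\qquad U_iE_A=E_{A+i}U_i. \tag{1}
$$
It follows that the $P_k$ are mutually orthogonal projections, that they commute with every $E_A$, and that $U_iP_k=P_{i+k}U_i$. In particular $\|P_0X_i\|=\|P_{-i}f\|$, so (H) says that $\sum_k\|P_kf\|<\infty$.

Every centered $g\in L^2$ satisfies
$$
g=\sum_{k\in\mathbb Z^d}P_kg\quad\text{in }L^2. \tag{2}
$$
Indeed, $\sum_{k\in(-m,m]^d}P_k=\prod_q(E^q_m-E^q_{-m})$. If $g$ is centered and depends on finitely many coordinates, each factor fixes $g$ for large $m$. Such functions are dense among the centered functions.

For $u\in\mathbb Z^d$, write $E_{\le u}=E_{\{j:\,j\le u\}}=E^1_{u_1}\cdots E^d_{u_d}$. With $\mathcal M_qg=\sup_\ell E^q_\ell|g|$, we have $|E_{\le u}g|\le \mathcal M_1\cdots\mathcal M_dg$. Applying Doob's inequality $d$ times gives Cairoli's inequality:
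$$
\Big\|\sup_u|E_{\le u}g|\Big\|_p\le\Big(\frac p{p-1}\Big)^d\|g\|_p,\qquad 1<p<\infty. \tag{3}
$$

**Lemma.** *For any centered $Z_i\in L^2(\Omega)$, $i\in[n]$,*
$$
\Big\|\sup_t|W_n^Z(t)|\Big\|\le 2^d\sum_{k\in\mathbb Z^d}\Big(\frac1{|n|}\sum_{i\in[n]}\|P_{i+k}Z_i\|^2\Big)^{1/2}.
$$

*Proof.* Let $g_k=\sum_{i\in[n]}P_{i+k}Z_i$. By orthogonality, $\|g_k\|^2=\sum_{i\in[n]}\|P_{i+k}Z_i\|^2$. By (1), $E_{\le u}P_v$ equals $P_v$ if $v\le u$, and $0$ otherwise. So (2) gives, for every $m\in[n]$, almost surely,
$$
\Big|\sum_{i\in[m]}Z_i\Big|=\Big|\sum_kE_{\le m+k}\,g_k\Big|\le\sum_k\sup_u|E_{\le u}\,g_k|.
$$
The right side does not depend on $m$. Take norms and use (3) with $p=2$. ∎

## 3. Proof of the theorem

Fix $L\in\mathbb N$ and let $R=\{0,\dots,L-1\}^d$. The cubes $C_b=Lb-R$, $b\in\mathbb N^d$, tile $\mathbb N^d$: each site is uniquely $i=Lb-r$ with $b\in\mathbb N^d$ and $r\in R$. Define
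$$
Y_i=E_{C_b}X_i\qquad(i\in C_b).
$$
The vectors $(Y_{Lb-r})_{r\in R}$, $b\in\mathbb N^d$, are centered and square integrable. They are i.i.d., because by (1) they arise from one fixed function applied to the innovations in disjoint cubes.

Throughout, $n\ge L\mathbf 1$ and $N=\lceil n/L\rceil$.

### Step 1. $W_n^Y$ is close to $W_n^X$ when $L$ is large

For $r\in R$, put $h_r=f-E_{r-R}f$, and let
$$
\eta_L^2=L^{-d}\sum_{r\in R}\|h_r\|^2 .
$$
We claim that $\eta_L\to0$. Fix $m$ and let $L>2m$. For a proportion $(1-2m/L)^d$ of the $r\in R$, the cube $r-R$ contains $Q_m=\{-m,\dots,m\}^d$, and then $\|h_r\|\le\|f-E_{Q_m}f\|$. For the other $r$ we have $\|h_r\|\le\|f\|$. Thus $\limsup_L\eta_L\le\|f-E_{Q_m}f\|$, which tends to $0$ as $m\to\infty$.

If $i=Lb-r$, then $C_b-i=r-R$, so $X_i-Y_i=U_ih_r$. Since $P_kh_r=(I-E_{r-R})P_kf$, we get
$$
\|P_{i+k}(X_i-Y_i)\|=\|P_kh_r\|\le\min\big(\|P_kf\|,\|h_r\|\big). \tag{4}
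$$
Each $r$ occurs for at most $|N|\le 2^d|n|/L^d$ sites $i\in[n]$. Hence (4) gives
$$
\frac1{|n|}\sum_{i\in[n]}\|P_{i+k}(X_i-Y_i)\|^2\le 2^d\min\big(\|P_kf\|,\eta_L\big)^2 .
$$
By the Lemma, for all $n\ge L\mathbf 1$,
$$
\Big\|\sup_t|W_n^X(t)-W_n^Y(t)|\Big\|\le\delta_L:=2^{3d/2}\sum_{k\in\mathbb Z^d}\min\big(\|P_kf\|,\eta_L\big). \tag{5}
$$
By (H) and dominated convergence, $\delta_L\to0$ as $L\to\infty$.

### Step 2. $W_n^Y$ converges when $L$ is fixed

Put $\xi^r_b=Y_{Lb-r}$ and $\xi_b=\sum_{r\in R}\xi_b^r$. Each field $\xi^r$ is i.i.d., and so is $\xi$.

The condition $Lb-r\le nt$ is equivalent to $b\le N\tau_{n,r}(t)$, where
$$
\tau_{n,r}(t)=\frac{\lfloor (nt+r)/L\rfloor}{N}\in[0,1]^d .
$$
Sorting the sites by $r$ therefore gives the exact identity
$$
W_n^Y(t)=\Big(\frac{|N|}{|n|}\Big)^{1/2}\sum_{r\in R}W_N^{\xi^r}\big(\tau_{n,r}(t)\big). \tag{6}
$$
In each coordinate, both $N\tau_{n,r}(t)$ and $Nt$ are within $1$ of $nt/L$. So $\tau_{n,r}$ converges uniformly to the identity as $n\to\infty$.

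By Fact A(b), replacing $\tau_{n,r}(t)$ by $t$ in the $L^d$ terms of (6) makes an error whose supremum over $t$ tends to $0$ in probability. After this replacement the sum equals $W_N^\xi(t)$. Since $|N|/|n|\to L^{-d}$, Fact A(a) yields
$$
W_n^Y\Rightarrow\sigma_LB,\qquad \sigma_L=L^{-d/2}\|\xi_{\mathbf 1}\|=\|W^Y_{L\mathbf 1}(\mathbf 1)\|. \tag{7}
$$

### Step 3. The variance

By (2) and stationarity,
$$
\langle X_0,X_i\rangle=\sum_k\langle P_kX_0,P_kX_i\rangle=\sum_k\langle P_0X_{-k},P_0X_{i-k}\rangle .
$$
By (H) and Cauchy–Schwarz, the last terms are absolutely summable over $(i,k)$, and their total is $\langle D_0,D_0\rangle=\sigma^2$. Dominated convergence now gives
$$
\|W^X_{L\mathbf 1}(\mathbf 1)\|^2=\sum_{i\in\mathbb Z^d}\langle X_0,X_i\rangle\prod_{q=1}^d\Big(1-\frac{|i_q|}L\Big)_+\longrightarrow\sigma^2\qquad(L\to\infty).
$$
By (5) with $n=L\mathbf 1$, the number $\sigma_L$ differs from $\|W^X_{L\mathbf 1}(\mathbf 1)\|$ by at most $\delta_L$. Hence $\sigma_L\to\sigma$, and so $\sigma_LB\Rightarrow\sigma B$.

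Together with (5) and (7), this verifies the hypotheses of Fact B. Therefore $W_n^X\Rightarrow\sigma B$. ∎

## 4. Remarks

**Scope.** The proof covers the whole theorem of [10]: every dimension, nonadapted $f$, second moments only, arbitrary ratios between the $n_q$, and the case $\sigma=0$. It uses the independence of the $\epsilon_j$, which that theorem assumes. It does not give the later extensions to other commuting filtrations.

**The orthomartingale approximation becomes a corollary.** We have $P_0D_0=D_0$ and $P_0U_iD_0=0$ for $i\ne0$. So $f-D_0$ satisfies (H) with limiting variance $0$. Applying the theorem to it gives
$$
|n|^{-1/2}\max_{m\in[n]}\Big|\sum_{i\in[m]}(X_i-U_iD_0)\Big|\to0\quad\text{in probability}.
$$
This is the approximation that [10] obtains from the coboundary decomposition.

## Appendix. Proof of Fact A

This is a standard argument, included only for completeness. Applying (3) with the $\xi_i$ as innovations gives, for finite $A\subset\mathbb N^d$,
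$$
\|S^*_A\|_p\le\Big(\frac p{p-1}\Big)^d\Big\|\sum_{i\in A}\xi_i\Big\|_p,\qquad\text{where } S_A^*=\sup_u\Big|\sum_{i\in A,\ i\le u}\xi_i\Big|. \tag{8}
$$
Fix $M\in\mathbb N$, let $n\ge M\mathbf 1$, and put
$$
\pi(t)=\lfloor Mt\rfloor/M,\qquad \Delta=\sup_t|W_n^\xi(t)-W_n^\xi(\pi(t))|.
$$
For $1\le q\le d$ and $0\le a<M$, the slab
$$
A_{q,a}=\{i\in[n]:\ an_q/M<i_q\le(a+1)n_q/M\}
$$
has at most $2|n|/M$ points. Changing $t$ into $\pi(t)$ one coordinate at a time shows that
$$
\Delta\le|n|^{-1/2}\sum_{q=1}^d\max_a S^*_{A_{q,a}}.
$$

Suppose first that $|\xi_i|\le K$. Then $\mathbb E(\sum_{i\in A}\xi_i)^4\le3K^4(\#A)^2$. Bound the fourth power of each maximum by the sum of the $M$ fourth powers, and use (8) with $p=4$. This gives $\|\Delta\|_4\le c_dKM^{-1/4}$, where $c_d$ depends only on $d$.

In general, split $\xi_i$ into the centered versions of $\xi_i1_{\{|\xi_i|\le K\}}$ and $\xi_i1_{\{|\xi_i|>K\}}$. Apply the preceding bound to the first part, and (8) with $p=2$ and $A=[n]$ to the second:
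$$
\|\Delta\|\le 2c_dKM^{-1/4}+2^{d+1}\big\|\xi_{\mathbf 1}1_{\{|\xi_{\mathbf 1}|>K\}}\big\|.
$$
With $K=M^{1/8}$, this tends to $0$ as $M\to\infty$, uniformly in $n\ge M\mathbf 1$.

The process $W_n^\xi\circ\pi$ is a fixed linear function of the $M^d$ sums $|n|^{-1/2}\sum\xi_i$ over the disjoint boxes $\bigcap_qA_{q,a_q}$. These sums are independent, and each converges in law to $\mathcal N(0,s^2M^{-d})$ by the ordinary central limit theorem. Thus $W_n^\xi\circ\pi\Rightarrow sB\circ\pi$. Since $B$ is continuous, $B\circ\pi\to B$ uniformly as $M\to\infty$. Fact B gives (a).

For (b), work along any sequence $n\to\infty$. By Skorokhod's representation theorem, we may assume that the convergence in (a) is almost sure. It is then uniform, because the limit is continuous. Hence
$$
\sup_t|W_n^\xi(\tau_n(t))-W_n^\xi(t)|\le2\sup_t|W_n^\xi(t)-sB(t)|+s\sup_t|B(\tau_n(t))-B(t)|\to0 .\qquad∎
$$
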